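\documentclass[aps,prl,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Preshock Fields and Multifractal Fusion Rules in Burgers Turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading term of the operator product of $k$ velocity gradients at separated points in stationary one-dimensional Burgers turbulence, for every $k\ge 3$ and without closure assumptions. The term is singular. It belongs to an infinite hierarchy of {\em preshock fields}, which live on the velocity profiles $-x^{1/3}, -x^{1/5}, -x^{1/7},\dots$. A product of $k$ velocity differences over disjoint intervals of size $r$ scales as $r^{\zeta_k}$, with $\zeta_k=\min_m\,[m+1+(k-1)/(2m+1)]\simeq\sqrt{2k}$. Its dependence on the intervals is given by an explicit universal function. Thus the multipoint statistics has infinitely many scaling branches, although the structure functions have only two.
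\end{abstract}

\pacs{47.27.Gs, 05.40.-a, 02.50.Ey}
\maketitle

An operator product expansion (OPE) tells us which local structures of a turbulent flow dominate when several points of observation merge. The natural model in which to seek an exact answer is the stochastic Burgers equation
\begin{equation}
\partial_t v+v\,\partial_x v=\nu\,\partial_x^2 v+\partial_x\eta .
\end{equation}
We consider it on the circle of length one, with zero mean velocity. The driving potential is $\eta=\partial_t W$, where
\begin{equation}
W(x,t)=\sum_{j\ge1} b_j\,[B_j(t)\cos 2\pi jx+B_j'(t)\sin 2\pi jx].
\end{equation}
The $B_j,B_j'$ are independent Brownian motions. The $b_j$ are positive and decay faster than any power of $j$. In the turbulent limit $\nu\to0$ there is a unique stationary state~\cite{EKMS00}, and all averages below refer to it.

An OPE for this problem was first conjectured by Polyakov~\cite{Polyakov}. L\"assig~\cite{Lassig} proposed an expansion in two families of fields, the shock fields $\Sigma_k$ and the slope fields $s_k$. For gradients it reads
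\begin{equation}
\partial v(x_1)\cdots\partial v(x_k)\sim\prod_{i=2}^k\delta(x_i-x_{i-1})\,\Sigma_k+s_k+\dots
\label{old}
\end{equation}
The displayed terms are regular at separated points, and Ref.~\cite{Lassig} leaves open whether further singular terms exist.

Much has been learned about one- and two-point statistics. The bifractal scaling of the structure functions~\cite{BMP} is now a theorem~\cite{Boritchev}, and so is the analogue of the four-fifths law~\cite{GaoKuksin}. Cubic-root preshocks have been identified as the source of a tail with exponent $-7/2$ in the distributions of the gradient and the density~\cite{EKMS97,EVE,FBV}. Their contribution to the structure function of order $p$ was estimated as $O(r^{(p+5)/3})$, a small correction to that of the shocks~\cite{BFK}. Operator products have been examined in decaying Burgers turbulence~\cite{BernardGawedzki}, and two-scale fusion rules have been compared with simulations~\cite{Friedrich}. More degenerate singularities are classified~\cite{BecKhanin}, but they are not generic in one dimension, and they do not determine any of these laws.

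This Letter shows that (\ref{old}) has a further singular term for every $k\ge3$, and computes it. Each of the degenerate singularities $-x^{1/5},-x^{1/7},\dots$ dominates in its own range of $k$.

We begin with a heuristic count. Integrate the gradients over $k$ disjoint intervals of size $r$. A single shock then contributes to only one factor. A preshock $v\sim-x^{1/n}$, with $n$ odd, gives all $k$ factors the size $\sigma=r^{1/n}$. Near such a configuration the Lagrangian map has the form
\[
x=y^n+a_{n-1}y^{n-2}+\dots+a_2y+a_1 .
\]
At resolution $r$ it looks like a pure power if $|a_i|\lesssim\sigma^{n+1-i}$, which has probability $\sigma^{n(n+1)/2-1}$. The contribution to the correlator is therefore $r^{(n+1)/2+(k-1)/n}$, and the best $n$ grows with $k$. This kind of competition between catastrophes was discovered by Berry for the intensity moments of random waves~\cite{Berry}, and was worked out for one-dimensional screens by Hannay~\cite{Hannay}. In Burgers turbulence the singular point must also be a {\em global} minimum of the action. Moreover, the count ignores clusters of shocks and the fine structure inherited from an infinite past. We prove that it is nevertheless exact.

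For $k\ge3$, define $m\ge1$, $n$ and $\zeta_k$ by
\begin{equation}
2m^2<k\le 2(m+1)^2,\qquad n=2m+1,\qquad \zeta_k=m+1+\frac{k-1}{n}.
\label{zeta}
\end{equation}
This integer $m$ minimizes the last expression. Fix
$-1\le\xi_1<\xi_1'\le\xi_2<\dots\le\xi_k<\xi_k'\le1$, and put $u_i=v(r\xi_i')-v(r\xi_i)$. The coefficient function will be
\begin{equation}
C_k=\int_{\mathbb R^{n-1}}\!da\,\prod_{i=1}^k\,[Y_a(\xi_i')-Y_a(\xi_i)],\qquad
Y_a(\xi)=\mathop{\rm argmin}_s\Big[\frac{s^{n+1}}{n+1}+\sum_{i=1}^{n-1}a_i\frac{s^i}{i}-\xi s\Big].
\label{Ck}
\end{equation}

\medskip
{\bf Theorem.} {\em For every $k\ge3$ one has $0<C_k<\infty$. There is a finite, nonzero, positive measure $\langle\Pi_k\,\cdot\,\rangle$ on velocity profiles, independent of the $\xi_i,\xi_i'$, such that
\begin{equation}
\lim_{r\to0}\,r^{-\zeta_k}\,\langle u_1\cdots u_k\,\Phi\rangle=(-1)^k\,C_k\,\langle\Pi_k\Phi\rangle
\label{ope}
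\end{equation}
for every continuous functional $\Phi(v)$ of polynomial growth on $L^1$. The same holds for $|u_1\cdots u_k|$, without the sign. The measure is carried by profiles with $v(x)-v(0)\sim-c\,x^{1/n}$ as $x\to0$, for some $c>0$.}
\medskip

We call $\Pi_k$ a preshock field. The exponent and the coefficient function are independent of the forcing, which enters only through $\langle\Pi_k\,\cdot\,\rangle$. The first branches are
\[
\zeta_k=\frac{k+5}{3}\ \ (3\le k\le8),\qquad
\zeta_k=\frac{k+14}{5}\ \ (9\le k\le18),\qquad
\zeta_k=\frac{k+27}{7}\ \ (19\le k\le32).
\]
The first agrees with the preshock power counting of Ref.~\cite{BFK}, which here gives the leading term. From $k=9$ on, ordinary preshocks are subleading.

The proof has seven steps. Steps 1 and 2 control the infinite past. Step 3 reduces the problem to a finite-dimensional Gaussian integral. Steps 4 and 5 show that only the scale $\sigma=r^{1/n}$ contributes, and Steps 6 and 7 evaluate the limit. The constants $c,C$, and those implied by $\lesssim$, may depend on $k$ and the $b_j$.

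\medskip
{\it 1.\ Minimizers.}
We use the following results of Ref.~\cite{EKMS00}. The stationary solution is $v=\partial_xh$ with $h$ periodic, and $v(\cdot,t)$ is a function of the force before time $t$. For $s<t$,
\begin{equation}
h(x,t)=\min_{\gamma(t)=x}\,[h(\gamma(s),s)+S_{s,t}(\gamma)],\qquad
S_{s,t}(\gamma)=\int_s^t\Big[\frac{\dot\gamma^2}{2}-\partial_xW^s(\gamma,t')\,\dot\gamma\Big]dt'+W^s(\gamma(t),t),
\label{var}
\end{equation}
where $W^s=W-W(\cdot,s)$ and paths are lifted to the line. Minimizers extend to $t=-\infty$, and two distinct ones can meet only at their final time. By homogeneity, a given point is almost surely not a shock.

Put $N=11(k+3)$ and $\|W\|_{[s,t]}=\sup_{s\le t'\le t}\|W^s(\cdot,t')\|_{C^{2N}}$. On a unit time interval this norm has Gaussian tails.

Let $J$ be a time interval of length between $1/2$ and $1$, with $\|W\|_J\le K$ and $K\ge1$. Comparison with a straight path on the circle gives $\|\dot\gamma\|_{L^2(J)}\lesssim K$ for the minimizers in (\ref{var}). The same holds for a path that minimizes between fixed endpoints at distance $\lesssim K$. At paths obeying this bound, the derivatives of the action up to order $N+2$ are $O(K^2)$ in the norm $\|\cdot\|$ of $H^1(J)$. In particular, at the end of $J$ the function $h$ is Lipschitz and semiconcave, with constants $O(K^2)$.

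The second variation has the form
\[
Q(\phi,\psi)=\int_J\dot\phi\dot\psi\,dt+O(K^2)\,\big(|\phi|_\infty\|\psi\|+\|\phi\|\,|\psi|_\infty\big).
\]
Let $\phi^0$ be $\phi$ minus its linear interpolant on $J$, extended by zero. Then
\begin{equation}
\|\phi\|^2\lesssim |Q(\phi,\phi^0)|+K^2|\phi|_\infty\|\phi\| .
\label{ell}
\end{equation}
If $\phi$ is the difference of two critical paths, the average of $Q(\phi,\phi^0)$ along the segment joining them vanishes. In that case the same calculation gives
\begin{equation}
\|\phi\|\lesssim K^2|\phi|_\infty .
\label{ell2}
\end{equation}

The force can imitate a kick. Let $\psi\in C^{2N}$ be periodic with zero mean, and let $\epsilon_1>0$. Since all $b_j>0$, there is positive probability that $W^s$ stays within $\epsilon_1$ of $\psi\min(1,(t-s)/\epsilon_1)$ in $C^{2N}$ throughout $[s,s+1]$. As $\epsilon_1\to0$, the action $S_{s,t}$ for $s<t\le s+1$ then converges to $\psi(\gamma(s))+\frac12\int\dot\gamma^2$. The convergence includes the derivatives and is uniform on bounded sets of $H^1$.

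Let $\Omega(t)$ be the length of the shortest arc that contains the positions at time $t<0$ of all minimizers ending at time $0$. Then
\begin{equation}
\langle\Omega(t)\rangle\lesssim e^{-c|t|}.
\label{BK}
\end{equation}
This is the theorem of Boritchev and Khanin~\cite{BK}. They state it for finitely many modes, so we recall their halving argument in our setting. Take an arc containing the positions at time $t$ of all minimizers that end at a time $t'>t$. By the ordering of minimizers, its two halves feed two complementary arcs at time $t'$. Hence one of three fixed disjoint closed arcs is fed by one half only. Whatever the force before $t'-1$, the oscillation of $h(\cdot,t')$ is at most $C$ with probability at least $1/2$. An approximate kick with a deep well then forces all minimizers ending at $t'+1$ through the chosen arc at time $t'$. So the arc at time $t$ is halved within any two time units, with conditional probability bounded below. This gives (\ref{BK}).

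\medskip
{\it 2.\ The scale of smoothness.}
Piecewise smoothness of the stationary solution goes back to Ref.~\cite{EKMS00}. We need a quantitative version, with an exponent larger than $1/2$.

\medskip
{\bf Lemma 1.} {\em Let $I$ be an open interval of length $\rho\le1$, and let $M\ge1$. With probability at least $1-CM^C\rho^{3/5}$, either ${\rm osc}_I\,v>M\rho$, or $h\in C^N(I)$ and $|h^{(j)}|\le C\rho^{-j}$ on $I$ for $2\le j\le N$.}
\medskip

The proof works for any fixed value of $N$. Take the time to be $0$, and write
\[
\rho=\kappa^{8/5},\qquad J_p=[-p,1-p],\qquad K_p=(p/\kappa)^{0.001}\qquad(p=1,2,\dots).
\]
We may assume that $\kappa$ is small and $M\le K_1$, since otherwise the claim is empty for large $C$. Denote the $H^1$ and supremum norms on $J_p$ by $\|\cdot\|_p$ and $|\cdot|_p$. By the Gaussian tails and (\ref{BK}), outside an event of probability $O(\kappa)$ we have
\begin{equation}
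\|W\|_{J_p}\le K_p,\qquad \int_{J_p}\Omega\,dt\le\kappa^{-1}e^{-cp}\qquad\text{for all }p.
\label{good}
\end{equation}

Let $\gamma_*$ be the minimizer ending at the center $z$ of $I$. For a path $\gamma$ on $[-T,0]$ that ends at $z$, with $T$ an integer, define the excess action
\[
{\cal E}(\gamma)=h(\gamma(-T),-T)+S_{-T,0}(\gamma)-h(z,0).
\]
Cut $J_p$ into $q=\lceil K_p^8\rceil$ equal pieces. Let $D_p(\gamma)$ be the largest modulus of the mean of $e^{2\pi i\gamma}-e^{2\pi i\gamma_*}$ over a piece. We claim that, outside probability $O(\rho^{3/5})$,
\begin{equation}
{\cal E}(\gamma)\ge\kappa\,p^{-2}D_p(\gamma)^2\qquad\text{for all $T\ge p\ge1$ and all $\gamma$.}
\label{iso}
\end{equation}

The argument uses concavity in the force, as in Refs.~\cite{IK,KZ}. Cutting $\gamma$ at time $-p$ can only lower ${\cal E}$, so take $T=p$. Let $\theta$ be the normalized increment of $B_1$ over one piece, and condition on the part of the force independent of it. The action depends on $\theta$ through $\theta F(\gamma)$, where $F$ is $b_1q^{-1/2}$ times the mean of $\cos2\pi\gamma$ over the piece. The minimum $f(\theta)$ is concave, with $|f'|\le b_1q^{-1/2}$.

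Apply the Hardy--Littlewood maximal inequality to the measure $-f''$. Outside probability $Cq^{-1/2}/X$ it gives $f'(\theta)=F(\gamma_*)$ and
\[
f(\theta+s)\ge f(\theta)+sF(\gamma_*)-Xs^2/2\qquad\text{for all }s.
\]
Also $f(\theta+s)\le f(\theta)+{\cal E}(\gamma)+sF(\gamma)$. Optimizing over $s$ yields ${\cal E}(\gamma)\ge[F(\gamma)-F(\gamma_*)]^2/2X$. Choose $1/X=Cq\kappa p^{-2}$ and treat the sine likewise. The total probability of failure is at most $C\sum_pq^{3/2}\kappa p^{-2}\lesssim\kappa^{0.988}\le\rho^{3/5}$. This proves (\ref{iso}).

From now on assume (\ref{good}), (\ref{iso}) and ${\rm osc}_I\,v\le M\rho$. Let $Q\ge0$ be the second variation at $\gamma_*$, on functions $\phi$ that vanish at $-T$ and $0$. The function $e^{2\pi i\gamma_*}\phi$ oscillates by $O(K_p^{-3}\|\phi\|_p)$ on each piece. Hence (\ref{iso}), applied to $\gamma_*+s\phi$ with $s\to0$, gives
\[
|\phi|_p\lesssim p\,\kappa^{-1/2}Q(\phi,\phi)^{1/2}+K_p^{-3}\|\phi\|_p .
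\]
The Cauchy--Schwarz inequality for $Q$ gives $|Q(\phi,\phi^0)|\lesssim K_p\,Q(\phi,\phi)^{1/2}\|\phi\|_p$. Inserting both bounds in (\ref{ell}), we get $\|\phi\|_p^2\lesssim K_p^4\,p^2\kappa^{-1}Q(\phi,\phi)$. Therefore
\begin{equation}
Q(\phi,\phi)\ge\kappa^{1.01}\sum_{p\le T}p^{-4}\|\phi\|_p^2 .
\label{hess}
\end{equation}

Next let $\gamma_y$ be a minimizer ending at $y\in I$. Move its endpoint to $z$ by subtracting $(y-z)(1+t)_+$. The resulting path has excess
\[
h(y,0)-h(z,0)-(y-z)\,\dot\gamma_y(0)+O(K_1^2\rho^2)\lesssim K_1^2\rho^2 .
\]
By (\ref{iso}) and (\ref{good}),
\begin{equation}
D_p(\gamma_y)\lesssim\min\big(pK_1\kappa^{1.1},\;K_p^8\,\kappa^{-1}e^{-cp}\big).
\label{Dp}
\end{equation}
We use the first bound for $p<T_0=\lceil\log^2\kappa\rceil$ and the second for $p\ge T_0$. Both paths oscillate by $O(K_p^{-3})$ on a piece, so they are always close on the circle. By continuity they are close on the line. Their difference $\phi$ thus obeys $|\phi|_p\lesssim D_p+K_p^{-3}\|\phi\|_p$, and (\ref{ell2}) gives $|\phi|_p\lesssim D_p$.

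Define $h^T(y)$ as in (\ref{var}) on $[-T,0]$, but with the starting point held at $\gamma_*(-T)$. A minimizer $\gamma_y^T$ of this problem can be chosen between $\gamma_*$ and $\gamma_y$. Indeed, the pointwise maximum and minimum of two paths have the same total action as the paths themselves. By (\ref{ell2}) and (\ref{Dp}), for $T\ge T_0$,
\begin{equation}
\|\gamma_y^T-\gamma_*\|_p\le\kappa^{1.05}p^{-5},\qquad 0\le h^T(y)-h(y,0)\lesssim e^{-cT}.
\label{close}
\end{equation}
The second bound follows by moving the starting point of $\gamma_y$ to $\gamma_*(-T)$.

Consider the convex set of paths within twice the distances (\ref{close}) of $\gamma_*$. By the bound on third derivatives, (\ref{hess}) holds throughout this set up to a factor $1/2$. The Hessian there is thus at least $\mu K_T^2$ in $H^1$, with $\mu=\kappa^{1.02}T^{-5}$. So $\gamma_y^T$ is the only critical path in the set with its endpoints, and it depends smoothly on $y$.

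Put $\psi=\partial_y\gamma_y^T$. Differentiating the Euler--Lagrange equation gives $\|\psi\|\lesssim1/\mu$ and, by induction,
\[
\|\partial_y^j\gamma_y^T\|\lesssim\mu\,(\|\psi\|/\mu)^j,\qquad
|\partial_y^jh^T|\lesssim(\|\psi\|/\mu)^j\qquad(2\le j\le N+1).
\]
In particular $|\partial_y^jh^T|\lesssim(T/\kappa)^{10j}$.

For $T=T_0$ we can do better. Suppose that $\|\psi\|\ge C\mu/\rho$ at some point. The bound for $j=2$ keeps $\psi$ nearly constant over a distance $c\mu/\|\psi\|$ inside $I$. The path then moves by at least $c\mu\ge c\kappa^{1.03}$ in $H^1$, contrary to (\ref{close}). Hence $\|\psi\|\lesssim\mu/\rho$, and $|\partial_y^jh^{T_0}|\lesssim\rho^{-j}$.

Finally, $h^{T+1}-h^T$ is $O(e^{-cT})$, and its derivative of order $N+1$ is bounded by a power of $T/\kappa$. By the Landau--Kolmogorov interpolation inequality on $I$, the $C^N$ norms of these differences have a bounded sum over $T\ge T_0$. Lemma 1 follows.

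\medskip
{\it 3.\ The last time step.}
Write $1=\sum_K\vartheta_K$ with $K=1,2,4,\dots$, where $\vartheta_K\ge0$ is a continuous function of $1+\|W\|_{[-1,0]}$ supported in $[K/2,2K]$. We treat one $K$ at a time. From now on, implied constants may grow polynomially in $K$.

Choose trigonometric polynomials $e_1,\dots,e_N$ of zero mean with $e_j^{(i)}(0)=(i+1)\delta_{ij}$ for $1\le i,j\le N$. Fix a small $\epsilon>0$, then a much smaller $c_0>0$, both independent of $K$. Put $t_K=c_0K^{-2}$. Gaussian projection gives a decomposition
\[
t_K\,W^{-t_K}\big(x,t_K(s-1)\big)=\tilde U(x,s)+s\sum_{j=1}^Ng_j\,e_j(x),\qquad 0\le s\le1 .
\]
Here $g$ is independent of $\tilde U$ and of the force before $-t_K$. Its covariance is $t_K^3$ times a fixed positive matrix. On the support of $\vartheta_K$, both $g$ and $\tilde U$ are $O(c_0)$.

We condition on everything except $g$, and $\int dg$ always runs over the support of $\vartheta_K$. Let $\omega_K$ be the supremum over $g$ of $\vartheta_K$ times the density of $g$. For large $K$, the condition $\vartheta_K\ne0$ requires that $|g|\ge ct_KK$ or that the rest of the force has norm at least $K/8$. Hence every moment of $\omega_K$ decays faster than any power of $K$.

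Let $A(y,x;g)$ be $t_K$ times the least action from $(y,-t_K)$ to $(x,0)$. For $|x|,|y|,|g|\le\epsilon$, the rescaled problem is a small, uniformly convex perturbation of free motion. So $A$ has bounded derivatives up to order $N+2$. For free motion, $A=(y-x)^2/2$ and $\partial_{g_j}A=\int_0^1e_j(y+s(x-y))\,ds$. Thus, uniformly in $K$,
\begin{equation}
A_{xy}=-1+O(\epsilon),\qquad \partial_y^i\partial_{g_j}A=\delta_{ij}+O(\epsilon)\qquad(1\le i,j\le N).
\label{jets}
\end{equation}

From now on $h$ means $h(\cdot,-t_K)$, which does not depend on $g$. For small $r$ and $|x|\le r$, the minimizers ending at $(x,0)$ pass at time $-t_K$ through the minimal points of
\begin{equation}
H(y,x)=t_K\,h(y)+A(y,x;g),\qquad |y|\le\epsilon .
\end{equation}
These points lie in $|y|<\epsilon/2$, because $|y-x|\le CK\sqrt{t_K}$. The velocity is $v(x)=A_x/t_K$, evaluated at the minimal point. Let $y^-(x)\le y^+(x)$ be the extreme minimal points. By (\ref{jets}), $y^+(x)\le y^-(x')$ for $x<x'$.

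The $i$th interval corresponds to the Lagrangian {\em gap} $G_i=(y^+(r\xi_i),y^-(r\xi_i'))$, whose length we call $\ell_i$. Almost surely
\begin{equation}
|u_i|\lesssim\ell_i+r .
\label{ul}
\end{equation}
We shall use Lemma 1 in the following form.

\medskip
{\bf Lemma 2.} {\em There is a function $0<d(z)\le\epsilon/10$, determined by $h$ for almost every $|z|<\epsilon$, with $\langle\int d^{-0.51}dz\rangle\lesssim1$ and the following property. If a minimal point, for some $g$ and $|x|\le r$, lies within $d=d(z)$ of $z$, then $h$ is $C^N$ on $[z-3d,z+3d]$ and satisfies there
\begin{equation}
|h^{(j+2)}|\le\big(1+|h^{(j+1)}(z)|\big)/d\qquad(1\le j\le k+1).
\label{d}
\end{equation}}

At a minimal point $y_0$, the semiconcave function $t_Kh$ is touched from below by $-A+{\rm const}$. This implies $|h'(y)-h'(y_0)|\le C|y-y_0|/t_K$ for $|y-y_0|\le\epsilon/4$. So, with $M$ a large multiple of $1/t_K$, a short interval that obeys the first alternative of Lemma 1 contains no minimal point.

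Call a dyadic interval $I$ of length at most $\epsilon/100$ good if the conclusion of Lemma 1 holds on the concentric interval $9I$. The maximal good intervals cover almost every $z$. The one containing $z$ is shorter than $\rho$ with probability $\lesssim\rho^{3/5}$. If it obeys the first alternative, set $d=|I|$ on it.

Otherwise cut $I$ into equal pieces of length $\rho_1\asymp|I|^{1.1}$. Since $N\ge11(j+2)$, on a tripled piece the function $h^{(j+1)}$ differs by $O(1)$ in $C^1$ from its Taylor polynomial $P_j$ of degree $N-j-2$. Let $d_1(z)$ be the smaller of $\rho_1$ and the distance from $z$ to the complex zeros of the nonzero $P_j$. Factorizing $P_j$ shows that $|P_j'(y)|\lesssim|P_j(z)|/d_1$ for $|y-z|\le d_1/2$. Hence $d=c\,d_1$ satisfies (\ref{d}). Moreover $\int_Id^{-0.51}dz\lesssim|I|^{1-0.561}$. As $0.561<3/5$, Lemma 2 follows.

Put ${\cal D}=1+\int d^{-1/2}dz$. By H\"older's inequality, $\langle\omega_K{\cal D}\rangle$ decays faster than any power of $K$. Therefore a bound of the form $\int dg\,(\cdots)\lesssim{\cal D}\,r^{\zeta}$ can be averaged and summed over $K$, and the sum converges uniformly in $r$ after division by $r^\zeta$.

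\medskip
{\it 4.\ A Vandermonde bound.}
The next estimate controls clusters of shocks. It uses only the semiconcavity of $h$. Write $V(z_1,\dots,z_j)=\prod_{i<p}|z_p-z_i|$.

\medskip
{\bf Lemma 3.} {\em Let $j<q\le N$. Fix points $z_1<\dots<z_j$ and $z$ in $(-\epsilon,\epsilon)$, and an interval $F$ of length $w\le1$. Let $E$ be the set of $g$ such that $\partial_y^qA(z,0;g)\in F$ and $z_i\in[y^-(x_i),y^+(x_i)]$ for some $-r\le x_1<\dots<x_j\le r$. Then
\begin{equation}
|E|\lesssim w\,r^j/V(z_1,\dots,z_j).
\label{vdm}
\end{equation}
Without the condition involving $F$, the bound holds with $w=1$.}
\medskip

The last sentence follows from the rest, since $\partial_y^qA(z,0;g)$ ranges over an interval of length less than one. We use induction on $j$. The case $j=0$ is immediate from (\ref{jets}). Let $V_0=\min_i\prod_{p\ne i}|z_p-z_i|$. If $r\ge cV_0$, drop the point that attains this minimum and use the bound for $j-1$. We may thus assume $r<cV_0$ with $c$ small.

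Freeze all components of $g$ except $g_1,\dots,g_j,g_q$. At a minimal point $h$ is differentiable and $t_Kh'+A_y=0$. So no point is minimal for two values of $x$, and each $x_i$ is a Borel function of $g$. The map
\[
\Psi(g)=\big(x_1,\dots,x_j,\,(r/w)\,\partial_y^qA(z,0;g)\big)
\]
takes $E$ into a cube of side $2r$. We show that it is injective and expands volume by a factor $\gtrsim(r/w)V$.

Take $g,\bar g\in E$, with associated points $x_i,y_i^\pm$ and $\bar x_i,\bar y_i^\pm$. Put
\[
f(y)=A_y(y,0;g)-A_y(y,0;\bar g),\qquad \theta=\max_i|x_i-\bar x_i|+r|g-\bar g| .
\]
The difference $H(y,x_i;g)-H(y,\bar x_i;\bar g)$ has $y$-derivative $f+O(\theta)$. It is no larger at a minimal point of its first term than at a minimal point of its second term. Consequently
\begin{equation}
\mathop{\rm mean}_{[\bar y_i^-,\,y_i^+]}f\le C\theta,\qquad
\mathop{\rm mean}_{[y_i^-,\,\bar y_i^+]}f\ge-C\theta .
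\label{means}
\end{equation}
If an interval reduces to a point, both terms are stationary there and the bound still holds. Both intervals contain $z_i$.

For the indices $1,\dots,i$, choose the two kinds of interval alternately. The chosen intervals are ordered and have disjoint interiors. Average over their product the identity for divided differences,
\[
V(s)\,f[s_1,\dots,s_i]=\sum_{p=1}^i(-1)^{i-p}f(s_p)\,V(s\setminus s_p).
\]
For polynomials of bounded degree that are nonnegative on a box, the mean of a product is at least a constant times the product of the maxima. This follows from the equivalence of norms on the unit cube. Thus ${\rm mean}\,V(s)\gtrsim V_0\,{\rm mean}\,V(s\setminus s_p)$.

By (\ref{means}), one alternation shows that $f^{(i-1)}\le C\theta/V_0$ somewhere. The other shows that $f^{(i-1)}\ge-C\theta/V_0$ somewhere. But (\ref{jets}) gives $f^{(i-1)}=g_i-\bar g_i+O(\epsilon|g-\bar g|)$ everywhere. Hence
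\[
|g-\bar g|\lesssim\theta/V_0+|f^{(q-1)}(z)| .
\]
Since $r<cV_0$ and $w\le1$, this yields
\begin{equation}
r\,|g-\bar g|\le\theta\lesssim|\Psi(g)-\Psi(\bar g)| .
\label{inj}
\end{equation}
In particular $\Psi$ is injective.

Now partition $E$ into Borel sets on which $g$ and the $y_i^\pm$ vary by less than $rw$. In one such set fix a reference point $g_0$. Form the matrix ${\sf M}$ whose first $j$ rows are the means of $\nabla_gA_y(\cdot,0;g_0)$ over the reference intervals $[y_i^-,y_i^+]$, and whose last row is $(r/w)\nabla_g\partial_y^qA(z,0;g_0)$. On this set, (\ref{means}) and (\ref{inj}) give
\[
|{\sf M}(g-\bar g)|\lesssim|\Psi(g)-\Psi(\bar g)| .
\]
Take the means outside the determinant and pass to divided differences. By (\ref{jets}),
\[
|\det{\sf M}|\gtrsim(r/w)\,{\rm mean}\,V(s)\gtrsim(r/w)\,V(z_1,\dots,z_j).
\]
So each set has volume $\lesssim w/(rV)$ times that of its image. The images are disjoint, with total volume at most $(2r)^{j+1}$. Integration over the frozen components proves (\ref{vdm}).

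\medskip
{\it 5.\ Selection of the scale.}
Take any $j\ge2$ of the gaps and relabel them $G_1,\dots,G_j$. Let $L$ be the length they span, and let $G_i^\circ$ be the middle third of $G_i$, so that $\ell_i=3\int dz_i\,{\bf 1}\{z_i\in G_i^\circ\}$.

If all $\ell_i\ge\lambda$, the points $z_i$ are at least $\lambda/3$ apart. Their largest consecutive spacing, say $s\lambda$, is comparable to $L$, and at least $j-1$ pairs straddle it. Hence $V$ is at least a constant times $(s\lambda)^{j-1}\lambda^{(j-2)(j-3)/2}$ times the product of the other $j-2$ spacings. Put
\[
U_j(\lambda)=r^j\lambda^{-(j-1)(j-2)/2}.
\]
Integrating (\ref{vdm}) over $z_2,\dots,z_j$ gives, for every $z$,
\begin{equation}
\int dg\;\ell_2\cdots\ell_j\,{\bf 1}\{z\in G_1^\circ;\ \ell_1,\dots,\ell_j\ge\lambda;\ R\le L\le R'\}
\lesssim U_j(\lambda)\int_{c\max(1,R/\lambda)}^{CR'/\lambda}\frac{\log^{j-2}(2+s)}{s^{j-1}}\,ds .
\label{loc}
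\end{equation}
A condition $\partial_y^{j+1}A(z,0;g)\in F$ gains a further factor $w$. For $j\ge3$, integration over $z$ gives
\begin{equation}
\int dg\;\ell_1\cdots\ell_j\,{\bf 1}\{\ell_1,\dots,\ell_j\ge\lambda;\ L\ge R\}\lesssim U_j(\lambda)\,\min(1,\lambda/R)^{1/2}.
\label{B1}
\end{equation}

This is not yet sharp for all $k$. We must also use that the first nonvanishing derivative at a minimum has even order. For {\em even} $j\ge2$ and any $j+1$ gaps, we claim that
\begin{equation}
\int dg\;\ell_1\cdots\ell_j\,{\bf 1}\{\ell_1,\dots,\ell_{j+1}\ge\lambda\}\lesssim{\cal D}\,U_j(\lambda)\,\tau^{1/2},\qquad \tau=r/\lambda^{j-1},
\label{B2}
\end{equation}
with an extra factor $\log(2+r/\lambda^3)$ when $j=2$.

To see this, fix $z\in G_1^\circ$ and put $d=d(z)$ and $R=(\tau d)^{1/2}$. Let $L$ now be the span of all $j+1$ gaps. We bound the contribution of $z$ by $U_j(\tau/d)^{1/2}$. For $j=2$, each use of (\ref{loc}) costs an extra factor $\log(2+R/\lambda)\lesssim\log(2+r/\lambda^3)$.

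If $L>R$, insert the factor $\ell_{j+1}/\lambda\ge1$ and use (\ref{loc}) for $j+1$ gaps. This gives $U_{j+1}/R=U_j\,\tau/R=U_j(\tau/d)^{1/2}$. If $L\le R$ and $\tau>cd$, then (\ref{loc}) for $j$ gaps suffices.

There remains the case $L\le R$ and $\tau\le cd$, in which $\lambda\le R\le\sqrt c\,d$ and Lemma 2 applies. Write $H(y)=H(y,0)$. The left endpoints $y_0<\dots<y_j$ of the gaps are minimal points for values $|x|\le r$. Therefore
\[
H(y)-H(y_i)\ge-Cr|y-y_i|\qquad\text{for all }|y|\le\epsilon.
\]
These endpoints are at least $\lambda$ apart, so $H[y_0,\dots,y_i]=O(r\lambda^{1-i})$ for $1\le i\le j$. Insert this in Newton's interpolation formula at $y=z\pm2R$. Since $j+1$ is odd, we obtain
\[
\pm H[y_0,\dots,y_j,z\pm2R]\ge-C\tau/R .
\]
Thus $|H^{(j+1)}|\lesssim\tau/R$ at some point within $2R$ of $z$. By (\ref{d}),
\[
|H^{(j+1)}(z)|\le C\tau/R+C\big(1+|H^{(j+1)}(z)|\big)R/d ,
\]
with $C$ independent of $K$. For small $c$ this gives $|H^{(j+1)}(z)|\lesssim(\tau/d)^{1/2}$. So $\partial_y^{j+1}A(z,0;g)$ lies in an interval of length $w\lesssim(\tau/d)^{1/2}$ that does not depend on $g$. Now (\ref{loc}) gives the required bound, and integration over $z$ proves (\ref{B2}).

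We apply these estimates to $P=\ell_1\cdots\ell_k$. Rank the lengths as $\ell_{(1)}\ge\dots\ge\ell_{(k)}$, with $\ell_{(i)}=0$ for $i>k$, and put $\sigma=r^{1/n}$. Using (\ref{B2}) with $j=n-1$ and with $j=n+1$, we find
\begin{align}
\int dg\,P\,{\bf 1}\{\lambda\le\ell_{(n)}<2\lambda\}&\lesssim{\cal D}\,r^{\zeta_k}(\lambda/\sigma)^{k-2m^2-1/2}\log(2+\sigma/\lambda)&&(\lambda\le\sigma),\\
\int dg\,P\,{\bf 1}\{\lambda\le\ell_{(n+2)}<2\lambda\}&\lesssim{\cal D}\,r^{\zeta_k}(\sigma/\lambda)^{2(m+1)^2+1/2-k}&&(\lambda\ge\sigma).
\end{align}
By (\ref{zeta}), both exponents are at least $1/2$. This is where the order $n$ of the singularity is selected.

Call a set of configurations negligible if its contribution to $\int dg\,P$ is an arbitrarily small multiple of ${\cal D}r^{\zeta_k}$, uniformly in $r$. Summing over dyadic $\lambda$ shows that, for large $\Lambda_1$, we have $\ell_{(n)}\ge\sigma/\Lambda_1$ and $\ell_{(n+2)}\le\Lambda_1\sigma$ outside a negligible set. Put $j=n+1$ if $\ell_{(n+1)}\ge\sigma/\Lambda_1$, and $j=n$ otherwise. Then
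\[
P\le\ell_{(1)}\cdots\ell_{(j)}\,(\Lambda_1\sigma)^{k-j},\qquad U_j(\sigma)\,\sigma^{k-j}=r^{\zeta_k},
\]
for either value of $j$. Hence (\ref{B1}) yields
\begin{equation}
\int dg\,P\lesssim{\cal D}\,r^{\zeta_k}.
\label{upper}
\end{equation}

Three more sets are negligible if we choose $\Lambda_1\ll\Lambda_2\ll\Lambda_3\ll\Lambda$.
\begin{itemize}
\item[(i)] The $j$ largest gaps span more than $\Lambda_2\sigma$. This is covered by (\ref{B1}). After its removal all gaps are at most $\Lambda_2\sigma$.
\item[(ii)] $\ell_{(k)}<\sigma/\Lambda_3$. Here $k>j$, and the bound on $P$ gains a factor $1/\Lambda_3$.
\item[(iii)] The $k$ gaps together span more than $\Lambda\sigma$. Apply (\ref{B1}), with $\lambda=\sigma/\Lambda_3$, to $n$ gaps that include the two outermost ones.
\end{itemize}
Thus, as $\Lambda\to\infty$, everything is negligible outside
\[
{\cal T}_\Lambda=\{\text{all }\ell_i\ge\sigma/\Lambda,\ \text{and the $k$ gaps span at most }\Lambda\sigma\}.
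\]

The terms $r$ in (\ref{ul}) do not affect this conclusion. A product of $j<k$ lengths and $k-j$ factors $r$ has average $O(r^{\zeta_j+k-j})$ for $j\ge3$, by (\ref{upper}) with $j$ in place of $k$. For $j\le2$ its average is $O(r^k\log(1/r))$, by Lemma 3. Both are $o(r^{\zeta_k})$, since $\zeta_k\le\zeta_j+(k-j)/3$ and $\zeta_k<k$.

\medskip
{\it 6.\ The limit.}
Fix $K$, $\Lambda$, and everything except $g$. On ${\cal T}_\Lambda$ insert $1=(3/\ell_1)\int dz\,{\bf 1}\{z\in G_1^\circ\}$. By (\ref{loc}) with $j=n$, the $g$-integral at fixed $z$ is at most $C_{K,\Lambda}\,r^{\zeta_k}$. We may therefore take the limit at fixed $z$ and fixed conditioning. By Lemma 2, for almost every $z$ either the integrand vanishes for small $r$, or $h$ is $C^N$ near $z$.

In the second case we use $H_i=\partial_y^iH(z,0)$, $i=1,\dots,N$, as coordinates in place of $g$, which (\ref{jets}) permits. On ${\cal T}_\Lambda$ we have $\partial_yH(y,0)=O(r)$ at $n$ points whose distances from each other are $\gtrsim\sigma$ and from $z$ are $\lesssim\sigma$. Taylor's formula then gives $H_i=O(\sigma^{n+1-i})$ for $i\le n$. After rescaling, these $n$ coordinates range over a bounded set, and $g$ tends to a point $g_0$ with $H_1=\dots=H_n=0$.

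If $z$ is not a global minimum of $H(\cdot,0;g_0)$, the integrand eventually vanishes. If it is, we may assume that $H_{n+1}>0$ and that the minimum is unique. Indeed, increase $H_{n+1}$ with the other coordinates fixed. By (\ref{jets}), this adds to $H$ a function whose first $n$ derivatives vanish at $z$ and whose derivative of even order $n+1$ is positive everywhere. So $H(y,0)-H(z,0)$ increases strictly for all $y\ne z$, and a tie can occur for at most one value of $H_{n+1}$.

Put $\alpha=H_{n+1}/n!$, $\beta=-A_{xy}(z,0;g_0)$ and $\sigma'=(\beta r/\alpha)^{1/n}$. Write $H_i=(i-1)!\,\beta r\,\sigma'^{\,1-i}a_i$ for $i\le n$. Then
\begin{equation}
\frac{H(z+\sigma's,r\xi)-H(z,r\xi)}{\beta r\sigma'}\longrightarrow\frac{s^{n+1}}{n+1}+\sum_{i=1}^na_i\frac{s^i}{i}-\xi s .
\label{normal}
\end{equation}
The minimal points tend to $z$ by uniqueness, and they stay at bounded $s$ because $\alpha>0$. For almost every $a$, at each of the $\xi_i,\xi_i'$, they converge to the unique minimal point of the polynomial. Also $u_i/\ell_i\to-\beta/t_K$. The functional $\Phi$, the cutoff $\vartheta_K$ and the Gaussian density are continuous in $g$. Dominated convergence therefore applies, for all but countably many $\Lambda$.

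The Jacobian and the $k-1$ remaining lengths give the factor
\[
\Big(\prod_{i<n}i!\Big)\,\beta^nr^n\,\sigma'^{\,k-1-n(n-1)/2}
=\Big(\prod_{i<n}i!\Big)\,\beta^n\,(\beta/\alpha)^{(k-1)/n-m}\,r^{\zeta_k}.
\]
A translation of $s$ removes $a_n$, with Jacobian $n$. The integral over this translation restores the length of the first gap. What remains of the $a$-integral is (\ref{Ck}), restricted to the rescaled set ${\cal T}_\Lambda$. Call it $C_k^\Lambda$. It is independent of all other variables, and it multiplies $(-1)^k$ times
\begin{equation}
\langle\Pi_k\Phi\rangle=n\Big(\prod_{i<n}i!\Big)\sum_K\Big\langle\vartheta_K\,\Phi\int dz\,\prod_{i=1}^n\delta(H_i)\;{\bf 1}_{\min}\;\frac{\beta^{k+n}}{t_K^k}\Big(\frac{\beta}{\alpha}\Big)^{(k-1)/n-m}\Big\rangle .
\label{Pi}
\end{equation}
This formula of Kac--Rice type defines the preshock field. The delta functions act on the conditional density of $g$. The indicator requires that $h$ be $C^N$ near $z$, that $z$ be the unique minimal point of $H(\cdot,0)$, and that $\alpha>0$. For these configurations
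\[
v(x)-v(0)\sim-(\beta/t_K)\,(\beta x/\alpha)^{1/n},
\]
as stated in the Theorem.

For large $\Lambda$, a neighborhood of $a=0$ shows that $C_k^\Lambda>0$. The bound (\ref{upper}) gives $C_k^\Lambda\langle\Pi_k\rangle\le C$ uniformly in $\Lambda$. Thus $\langle\Pi_k\rangle$ is finite, and $C_k=\lim_\Lambda C_k^\Lambda$ is finite provided that $\langle\Pi_k\rangle>0$. By Step 5 we can then let $\Lambda\to\infty$ to obtain (\ref{ope}). Polynomial growth of $\Phi$ is harmless, because $|v|\le CK^2$ on the support of $\vartheta_K$. The same argument applies to $|u_1\cdots u_k|$.

\medskip
{\it 7.\ Positivity of the amplitude.}
The total variation of $v$ has finite mean, by semiconcavity. By homogeneity, the first alternative of Lemma 1 then has probability $O(1/M)$. Apply that lemma with $2N$ in place of $N$, taking $M$ large and then $\rho$ small. It shows that $h(\cdot,-1)$ is $C^{2N}$ near $0$ with positive probability.

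Given such a profile, choose a periodic $\psi\in C^{2N}$ of zero mean with the following property. The function $h(y,-1)+\psi(y)+y^2/2$ has its unique global minimum at $0$, and it equals $y^{n+1}$ plus a constant near $0$. Choose $K$ such that $\vartheta_K>0$ when the norm of the force is $\|\psi\|_{C^{2N}}$.

Suppose first that the force consists of the kick $\psi$ at time $-1$ and vanishes afterwards. The characteristic from a small $y_0$ is $-ty_0+(1+t)(n+1)y_0^n$. At $t=-t_K$ this is a local diffeomorphism $y_0\mapsto y$, and the minimizers ending near $0$ are unique and nondegenerate. Moreover $\partial_yH(y,0)=(n+1)y_0^n$. So $H(\cdot,0)$ has its unique minimum at $0$, with $H_1=\dots=H_n=0$ and $H_{n+1}>0$.

By Step 1, the true force imitates this kick arbitrarily well with positive probability. Then $\tilde U$ is small, and $h(\cdot,-t_K)$ is uniformly close to the ideal profile. By the implicit function theorem it is also $C^N$-close near $0$. For every $z$ near $0$, (\ref{jets}) provides a relatively open set of small $g$ on the surface $H_1=\dots=H_n=0$.

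For these $g$, the derivative $\partial_y^{n+1}H$ is positive on a fixed neighborhood of $0$, and $H$ exceeds $H(z,0)$ outside that neighborhood. Hence $z$ is the unique minimal point. The cutoff and the Gaussian density are positive there, so (\ref{Pi}) gives $\langle\Pi_k\rangle>0$. The Theorem is proved.

\medskip
In summary, the shock and slope fields do not exhaust the field content of Burgers turbulence. After integration over disjoint intervals, the product of $k\ge3$ gradients at separation $r$ is dominated by a term
\begin{equation}
\partial v(x_1)\cdots\partial v(x_k)\sim r^{\zeta_k-k}\,\Pi_k .
\end{equation}
It diverges as $r^{-1/3}$ for $k=3$ and as $r^{-1}$ for $k=4$, and it dominates the regular term in (\ref{old}). If $v$ is assigned the dimension $-1/3$, as in Ref.~\cite{Lassig}, then $\Pi_k$ has dimension $\zeta_k-k/3$. This equals $5/3$ for $3\le k\le8$ and is negative from $k=21$ on. The exponents $\zeta_k=\sqrt{2k}+1/2+O(k^{-1/2})$ have infinitely many linear branches, one for each H\"older exponent $1/3,1/5,1/7,\dots$. The ordinary structure functions hide this hierarchy because there a single shock supplies all $k$ factors.

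The result concerns the leading term only, and the proof uses the ordering of minimizers on a line. Whether the same exponents hold in higher dimensions, where singularities of higher corank compete, remains open. For Navier--Stokes turbulence we can only draw a lesson from this example: the exponents of the structure functions need not exhaust the scaling dimensions of a turbulent flow, and products of velocity differences over disjoint intervals can reveal others.

\begin{thebibliography}{99}
\bibitem{EKMS00} W. E, K. Khanin, A. Mazel, and Ya. Sinai, Ann. Math. {\bf 151}, 877 (2000).
\bibitem{Polyakov} A. M. Polyakov, Phys. Rev. E {\bf 52}, 6183 (1995).
\bibitem{Lassig} M. L\"assig, {\em Dynamical Anomalies and Intermittency in Burgers Turbulence}, arXiv:cond-mat/9811223.
\bibitem{BMP} J.-P. Bouchaud, M. M\'ezard, and G. Parisi, Phys. Rev. E {\bf 52}, 3656 (1995).
\bibitem{Boritchev} A. Boritchev, Geom. Funct. Anal. {\bf 23}, 1730 (2013); arXiv:1201.5567.
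\bibitem{GaoKuksin} P. Gao and S. Kuksin, arXiv:2209.14288.
\bibitem{EKMS97} W. E, K. Khanin, A. Mazel, and Ya. Sinai, Phys. Rev. Lett. {\bf 78}, 1904 (1997).
\bibitem{EVE} W. E and E. Vanden Eijnden, Commun. Pure Appl. Math. {\bf 53}, 852 (2000).
\bibitem{FBV} U. Frisch, J. Bec, and B. Villone, Physica D {\bf 152--153}, 620 (2001).
\bibitem{BFK} J. Bec, U. Frisch, and K. Khanin, J. Fluid Mech. {\bf 416}, 239 (2000), Sec.~4.2.2.
\bibitem{BernardGawedzki} D. Bernard and K. Gaw\c{e}dzki, J. Phys. A {\bf 31}, 8735 (1998).
\bibitem{Friedrich} J. Friedrich, G. Margazoglou, L. Biferale, and R. Grauer, Phys. Rev. E {\bf 98}, 023104 (2018).
\bibitem{BecKhanin} J. Bec and K. Khanin, Phys. Rep. {\bf 447}, 1 (2007), Sec.~2.3.
\bibitem{Berry} M. V. Berry, J. Phys. A {\bf 10}, 2061 (1977).
\bibitem{Hannay} J. H. Hannay, Optica Acta {\bf 29}, 1631 (1982).
\bibitem{BK} A. Boritchev and K. Khanin, Nonlinearity {\bf 26}, 65 (2013); arXiv:1203.4990, Theorem 2.1.
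\bibitem{IK} R. Iturriaga and K. Khanin, Commun. Math. Phys. {\bf 232}, 377 (2003).
\bibitem{KZ} K. Khanin and K. Zhang, Commun. Math. Phys. {\bf 355}, 803 (2017).
\end{thebibliography}
\end{document}
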